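# Common information from a tensor product, by tightening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padró proved that a polymatroid admitting a tensor product with $U_{2,3}$ has a common information extension for every pair of subsets. We give a short proof from the definitions. We merge one subset of the tensor product into a single element and remove its private information, an operation that works in every polymatroid. The theorem then reduces to one chain of equalities, with no rank bounds for tensor products and no case-by-case check of submodularity.

## 1. The theorem and previous work

Juxtaposition of sets denotes union. A *polymatroid* $(E,f)$ is a finite set $E$ with a monotone submodular function $f\colon 2^E\to\mathbb R$ such that $f(\emptyset)=0$. We write

$$f(S\mid T)=f(ST)-f(T),\qquad f(S;T)=f(S)+f(T)-f(ST).$$

A *tensor product* of $(E,f)$ with the uniform matroid $U_{2,3}$ is a polymatroid $g$ on $E\times\{1,2,3\}$ such that

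$$g(A\times I)=f(A)\cdot\min\{|I|,2\}\qquad\text{for all } A\subseteq E,\ I\subseteq\{1,2,3\}.$$

**Theorem** (Padró [1, Theorem 5.1]). *Let $(E,f)$ be a polymatroid that admits a tensor product with $U_{2,3}$, let $X,Y\subseteq E$, and let $z$ be a new element. Then $f$ extends to a polymatroid $h$ on $Ez$ with*

$$h(z\mid X)=h(z\mid Y)=0\qquad\text{and}\qquad h(z)=f(X;Y).$$

Such a $z$ is a *common information* for $(X,Y)$. In the terminology of [3], the conclusion says that $f$ is *1-CI*.

**Previous work.** Las Vergnas [4] showed that the Vámos matroid has no tensor product with $U_{2,3}$. Bérczi, Gehér, Imolay, Lovász, Maga and Schwarcz [5] showed that such a tensor product forces Ingleton's inequality. Padró's theorem strengthens this, since 1-CI polymatroids satisfy that inequality [6].

Padró's proof first establishes bounds on the rank of an arbitrary subset of the tensor product [1, Proposition 4.2]. It then takes a formula for $h$ suggested by the linear case and verifies the polymatroid axioms through a local criterion in four cases, the last of which needs the lower bound.

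Bérczi, Gehér, Imolay, Lovász, Padró and Schwarcz [2] later developed the result in the language of modular extensions, extended it to iterated tensor products, and used it to characterize skew-representable matroids. I know of no other treatment. I had access only to the introductory sections of [2], so the detailed comparison in Section 3 is with [1].

**What is new.** The theorem and the resulting function $h$ are Padró's. The contribution here is the proof. It obtains $h$ by *tightening*, that is, by subtracting an element's rank conditional on all the other elements. This makes $h$ a polymatroid for reasons unrelated to tensor products, and removes both the preliminary proposition and the four-case verification.

Tightening is a standard operation; see Matúš and Csirmaz [7] and Csirmaz [8]. It is used in a similar way to derive the Ahlswede–Körner lemma from the copy lemma; see [9, Section 2.5]. The proof below quotes no result from any of these papers.

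## 2. The proof

We use the polymatroid axioms in their usual diminishing-returns form: $g(S\mid T)$ is nonnegative and nonincreasing in $T$. Consequently the symmetric quantity $g(S;T)=g(S)-g(S\mid T)$ is nonnegative and nondecreasing in each argument.

**Proof of the theorem.** Let $g$ be the tensor product. Denote the three copies of a set $A\subseteq E$ by $A,A',A''$, identifying the first with $A$ itself. Thus $g$ extends $f$. Put $W=X'Y''$, which is disjoint from $E$, and define

$$h(A)=g(A),\qquad h(Az)=g(AW)-g(W\mid E)\qquad(A\subseteq E).$$

*Step 1: $h$ is a polymatroid.* Each submodular inequality for $h$ is one for $g$, with $W$ in place of $z$ and the constant $g(W\mid E)$ subtracted equally often on both sides. Adding an element of $E$ does not decrease $h$, because $g$ is monotone. Neither does adding $z$, because

$$h(z\mid A)=g(W\mid A)-g(W\mid E)\ge 0. \tag{1}$$

*Step 2: $z$ is a common information.* The definition of a tensor product gives two facts, for all $A,B\subseteq E$ and any ordering of the three copies.

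- **(a)** $g(AB')=f(A)+f(B)$, because $0\le g(A;B')\le g(E;E')=0$.
- **(b)** Adding $B''$ to a set that contains $BB'$ does not change its rank, because $g(B''\mid BB')=2f(B)-2f(B)=0$.

If $X\subseteq A\subseteq E$, we can therefore trade $X'$ for $X''$:

$$g(AX'Y'')\overset{\text{(b)}}{=}g(AX'X''Y'')\overset{\text{(b)}}{=}g(AX''Y'')\overset{\text{(a)}}{=}f(A)+f(XY). \tag{2}$$

If $Y\subseteq A\subseteq E$, trading $Y''$ for $Y'$ gives the same value. Taking $A=X,Y,E$ yields

$$g(W\mid X)=g(W\mid Y)=g(W\mid E)=f(XY).$$

Hence $h(z\mid X)=h(z\mid Y)=0$ by (1), and $h(z)=g(X'Y'')-f(XY)=f(X;Y)$ by (a). $\blacksquare$

The proof applies to all real-valued polymatroids and all pairs $X,Y$, disjoint or not. If $g$ is integer-valued, so is $h$.

## 3. Comparison and remarks

Nothing in this section is needed for the proof.

**Where the saving comes from.** In [1] the extension is defined by $h(Az)=g(AX'Y'')-f(XY)$, and its monotonicity is derived from the inequality

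$$g(AX'Y'')\ge f(A)+f(XY)\qquad\text{for all }A,X,Y\subseteq E. \tag{3}$$

This inequality is proved separately there, by applying submodularity with a specially chosen auxiliary set and estimating the resulting terms. Facts (a) and (b), and the case $A=X$ of (2), are also used in [1].

We subtract $g(W\mid E)$ instead, which makes monotonicity automatic. The only extra task is to evaluate this constant. That is the case $A=E$ of (2), the same computation that is needed anyway for $h(z\mid X)=0$. So the argument for (3) is not needed at all.

**Padró's bounds become a corollary.** Inequality (3) is now just $h(z\mid A)\ge0$. Also, since $X$ and $Y$ each span $z$,

$$h(Az)\le h(AXz)+h(AYz)-h(AXYz)=f(AX)+f(AY)-f(AXY).$$

That is,

$$g(AX'Y'')\le f(XY)+f(AX)+f(AY)-f(AXY).$$

Together with subadditivity and the symmetry of the three copies, these two inequalities give all of [1, Proposition 4.2].

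**Merging and taking minors would not suffice.** Our construction consists of a restriction, a merge and a subtraction. One might hope to avoid even Step 1 by finding the extension through deletion, contraction and merging alone. This is impossible in general.

Let $r$ be the rank function of $U_{2,3}$, let $E=\{x,y\}$, and put

$$g\big((\{x\}\times I)\cup(\{y\}\times J)\big)=2r(I)+2r(J)+r(IJ).$$

This is a sum of matroid rank functions. It is a tensor product with $U_{2,3}$ of the polymatroid given by $f(x)=f(y)=3$ and $f(xy)=5$. A common information for $(x,y)$ must have rank $1$.

After any sequence of deletions, contractions and merges in $g$, every rank has the form

$$g(S\mid T)=2r(I\mid K)+2r(J\mid L)+r(IJ\mid KL)$$

for some $I,J,K,L\subseteq\{1,2,3\}$. If the first two terms vanish, then $K$ spans $I$ and $L$ spans $J$, so the third vanishes too. Every such rank is therefore $0$ or at least $2$, and never $1$.

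## References

1. C. Padró, *Tensor product of polymatroids and common information*, arXiv:2502.06714 (2025).
2. K. Bérczi, B. Gehér, A. Imolay, L. Lovász, C. Padró and T. Schwarcz, *Interaction between skew-representability, tensor products, extension properties, and rank inequalities*, Proceedings of SODA 2026; arXiv:2507.10709.
3. M. Bamiloshin, O. Farràs and C. Padró, *A note on extension properties and representations of matroids*, arXiv:2306.15085.
4. M. Las Vergnas, *On products of matroids*, Discrete Mathematics 36 (1981), 49–55.
5. K. Bérczi, B. Gehér, A. Imolay, L. Lovász, B. Maga and T. Schwarcz, *Matroid products via submodular coupling*, Advances in Combinatorics 2026:11; arXiv:2411.02197.
6. D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin, *Inequalities for Shannon entropy and Kolmogorov complexity*, Journal of Computer and System Sciences 60 (2000), 442–464.
7. F. Matúš and L. Csirmaz, *Entropy region and convolution*, IEEE Transactions on Information Theory 62 (2016), 6007–6018.
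8. L. Csirmaz, *Exploring the entropic region*, arXiv:2509.12439 (2025).
9. R. Matveev and A. Romashchenko, *Structural properties of entropic vectors and stability of the Ingleton inequality*, arXiv:2512.02767 (2025).
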